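\documentclass[12pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\id}{id}
\newcommand{\md}{\textup{mod}\,}
\newcommand{\rep}[1]{{\begin{smallmatrix}#1\end{smallmatrix}}}

\begin{document}

\title[Injective presentations of induced modules]{A Short Construction of
Injective Presentations of Induced Modules over Cluster-Tilted Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $C$ be a tilted algebra and $B=C\ltimes\Ext^2_C(DC,C)$ its cluster-tilted
algebra. Schiffler and Serhiyenko constructed an injective presentation of the
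$B$-module $M\otimes_CB$ for every indecomposable $C$-module $M$. We give a
short proof of their theorem, in which both morphisms are defined by closed
formulas and exactness is read off from these formulas. The argument has no case
distinctions, and it applies to every module over every algebra $C$ of global
dimension at most two. We also recover the injective resolutions of the
projective modules over a cluster-tilted algebra, and hence the 1-Gorenstein
property.
\end{abstract}

\maketitle

\section{Introduction}

The endomorphism algebras of cluster-tilting objects in the cluster category of
a hereditary algebra are known as cluster-tilted algebras. They go back to
\cite{BMR}, and to \cite{CCS} in type $\mathbb{A}$, and they arose in the
representation theoretic study of the cluster algebras of \cite{FZ}.

These algebras also have a description within classical tilting theory. An
algebra $C$ of global dimension at most two has a \emph{relation extension}
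\[B=C\ltimes E,\qquad\text{where } E=\Ext^2_C(DC,C),\]
and, by a theorem of Assem, Br\"ustle and Schiffler \cite{ABS}, the
cluster-tilted algebras are exactly the relation extensions of the tilted
algebras.

The inclusion $C\subset B$ gives an induction functor $-\otimes_CB$ and a
coinduction functor $\Hom_C(B,-)\cong D(B\otimes_CD-)$, which have been used to
compare the two module categories, for instance in \cite{SS1,SS2,Z}. Coinduction
takes an injective $C$-module $I_C$ to an injective $B$-module, denoted by
$I_B$. In \cite{SS2}, Schiffler and Serhiyenko found an injective presentation
of $M\otimes_CB$ whose terms can be computed in $\md C$.

In this paper we give a short proof of their result, in the following more
general form. We write $\tau$ for the Auslander-Reiten translation, $\nu$ for
the Nakayama functor, and $\Omega$, $\Omega^{-1}$ for the syzygy and the
cosyzygy.

\begin{thm}\label{main}
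Let $C$ be an algebra of global dimension at most two with relation extension
$B$, and let $M$ be any module in $\md C$. Choose minimal injective
presentations
\[0\to M\to I^0_C\to I^1_C\qquad\text{and}\qquad
0\to M\otimes_CE\to\bar I^0_C\to\bar I^1_C\]
and an injective envelope $\tau\Omega M\to\hat I_C$ in $\md C$. Then the
$C$-module $\tilde I_C=\nu\nu^{-1}\Omega^{-1}M$ is injective, and there is an
injective presentation in $\md B$
\[0\longrightarrow M\otimes_CB\longrightarrow I^0_B\oplus\bar I^0_B
\longrightarrow\tilde I_B\oplus\bar I^1_B\oplus\hat I_B .\]
\end{thm}

For $C$ tilted and $M$ indecomposable, this is \cite[Theorem 1.1]{SS2}. The
proof given there is the only one we know of. It uses the fact that such a
module has projective or injective dimension at most one. The case of injective
dimension two goes through six preparatory statements and a chase in several
diagrams of $B$-modules, and the case of projective dimension two needs a
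separate construction with the Horseshoe Lemma.

Our proof is organized around the $C$-linear map
\[\eta\colon M\to\Hom_C(E,M\otimes_CE),\qquad \eta(m)(e)=m\otimes e,\]
which records how $E$ acts on $M\otimes_CB$. The comparison theorem for
resolutions shows that $\tilde I_C$ is the pushout of $\eta$ and the injective
envelope of $M$. Once this is known, the two morphisms of the presentation can
be written down, see \eqref{iota} and \eqref{partial}, and the kernel of the
second is computed in a few lines. No tilting theory and no Auslander-Reiten
formula is involved.

The same formulas give the image of the second morphism. This leads to the next
two results, which are Corollaries 1.2 and 1.3 of \cite{SS2} when $C$ is tilted.

\begin{cor}\label{cor res}
Suppose that $E\otimes_CE=0$, as is the case when $C$ is tilted. If $M$ is a
projective $C$-module, then $M\otimes_CB$ has the injective resolution
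\[0\longrightarrow M\otimes_CB\longrightarrow I^0_B\oplus\bar I^0_B
\longrightarrow\tilde I_B\oplus\bar I^1_B\longrightarrow0 .\]
\end{cor}

\begin{cor}\label{cor gor}
If $E\otimes_CE=0$, then $B$ is 1-Gorenstein. In particular, this holds for
every cluster-tilted algebra.
\end{cor}

For cluster-tilted algebras the last statement is due to Keller and Reiten
\cite{KR}. Its general form is not new either, since it follows from \cite{KR}
combined with Amiot's generalized cluster categories \cite{A}.

Section \ref{sect prelim} fixes the notation and collects the standard facts we
need. In section~\ref{sect main}, we prove the theorem and then the corollaries.
Section \ref{sect ex} contains two examples.

\smallskip

\noindent\emph{Relation to earlier work.} No result of \cite{SS1,SS2} is assumed
in our proofs, but several ingredients come from these papers. The isomorphisms
$M\otimes_CE\cong\Ext^2_C(DC,M)$ and $\Hom_C(E,M)\cong\tau\Omega M$ are known,
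see \cite[Proposition 4.1]{SS1} and its proof, or \cite[Section 2.3]{GI}. The
diagram in the proof of Lemma \ref{pushout} is that of \cite[Lemma 3.1]{SS2},
the block shape of our morphisms is the one found in \cite{SS2}, and $\eta$
appears in \cite[Proposition 3.5]{SS2} for a special class of modules. What we
add is the observation that the map on kernels in that diagram is $\eta$ itself,
and the direct verification that this makes possible. The description of modules
over a trivial extension that we use is classical \cite{FGR}, and a derived
version of $\eta$ governs the injective dimension formula of Minamoto and
Yamaura \cite{MY}.

\section{Notation and Preliminaries}\label{sect prelim}

Algebras are finite dimensional over a field $k$, which is taken to be
algebraically closed whenever we speak of tilted or cluster-tilted algebras.
Modules are finitely generated right modules, and $D=\Hom_k(-,k)$. From now on,
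$C$ has global dimension at most two, and $\Hom$, $\Ext$ and $\otimes$ are taken
over $C$. The adjoint functors $\nu=D\Hom(-,C)\cong-\otimes DC$ and
$\nu^{-1}=\Hom(DC,-)$ restrict to inverse equivalences between the projective
and the injective $C$-modules, and on these modules we treat the adjunction
morphisms as identifications. If $P'\to P$ is a minimal projective presentation
of $X$, then $\tau X=\ker(\nu P'\to\nu P)$. See \cite[III.2 and IV.2]{ASS}.

\subsection{Resolutions}\label{sect res}
For bounded complexes $U,V$ of $C$-modules, let $[U,V]$ be the space of chain
maps modulo homotopy. The \emph{comparison theorem} says that $[-,Y]$ and
$[Q,-]$ send quasi-isomorphisms to bijections whenever $Y$ consists of injective
modules and $Q$ of projective modules \cite[2.2.6, 2.3.7 and 10.4.7]{W}.

We place all resolutions in degrees $0,1,2$. Thus an injective resolution $I$ of
$X$ has $H^0I=X$, whereas a projective resolution $P=(P^0\to P^1\to P^2)$ of $X$
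has $H^2P=X$. We fix an injective resolution $J$ of $C$. If $Y$ and $Q$ are as
above and lie in degrees $0,1,2$, then the comparison theorem gives bijections
\begin{equation}\label{comparison}
[J,Y]\cong H^0Y,\quad\xi\mapsto\xi(1),\qquad\text{and}\qquad
[Q,P]\cong\Hom(H^2Q,X),\quad\zeta\mapsto H^2\zeta .
\end{equation}

\subsection{Relation extensions}
Let $E=\Ext^2(DC,C)=H^2(\nu^{-1}J)$. The left action of $c\in C$ on $E$ is
induced by left multiplication by $c$ on the module $C$. The algebra
$B=C\ltimes E$ is the bimodule $C\oplus E$, with $C$ as a subalgebra and $E$ as
an ideal of square zero.

An element $x$ of a $C$-module $X$ is a map $C\to X$, so it induces a map
$E\to\Ext^2(DC,X)$. This defines a natural morphism
$X\otimes E\to\Ext^2(DC,X)$. It is bijective for $X=C$, and therefore for all
$X$, because both functors are right exact. So, if $I$ is an injective
resolution of $X$, we may identify
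\begin{equation}\label{tensor}
X\otimes E=H^2(\nu^{-1}I),\qquad
\xi(1)\otimes e=H^2(\nu^{-1}\xi)(e)\quad\text{for }\xi\in[J,I],\ e\in E .
\end{equation}

\subsection{Induction and coinduction}
Since $B=C\oplus E$, the induced and the coinduced module of $X$ decompose over
$C$ into two summands, and $e\in E$ acts on them as follows.
\begin{equation}\label{action}
\begin{aligned}
X\otimes B&=X\oplus(X\otimes E),&\qquad(x,y)\,e&=(0,\,x\otimes e),\\
\Hom(B,X)&=X\oplus\Hom(E,X),&(x,f)\,e&=(f(e),\,0).
\end{aligned}
\end{equation}
A map of $B$-modules is the same thing as a $C$-linear map that commutes with
the action of $E$. If $I_C$ is an injective $C$-module, then $I_B=\Hom(B,I_C)$
is an injective $B$-module, since $\Hom_B(-,I_B)\cong\Hom_C(-,I_C)$ is exact.

\section{Main results}\label{sect main}

The proof of Theorem \ref{main} consists of two lemmas on $C$-modules and one
computation.

\begin{lem}\label{hom}
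For every projective resolution $P$ of a $C$-module $X$, there is an isomorphism
of $C$-modules
\[\theta\colon H^0(\nu P)\to\Hom(E,X),\qquad
\theta(\xi(1))=H^2(\nu^{-1}\xi)\quad\text{for }\xi\in[J,\nu P].\]
In particular, $\tau\Omega X\cong\Hom(E,X)$.
\end{lem}

\begin{proof}
By \eqref{comparison}, the formula defines a bijection, namely the composition
\[H^0(\nu P)\cong[J,\nu P]\cong[\nu^{-1}J,P]\cong\Hom(E,X).\]
Let $x=\xi(1)$ and $c\in C$, and let $\lambda\colon J\to J$ lift left
multiplication by $c$. Then $\xi\lambda(1)=xc$, so
$\theta(xc)(e)=\theta(x)(ce)$, which means that $\theta$ is $C$-linear. If $P$
is minimal, then $P^0\to P^1$ is a minimal projective presentation of
$\Omega X$, and $H^0(\nu P)=\tau\Omega X$.
\end{proof}

For the rest of the section we keep the notation of Theorem \ref{main}. We put
$N=M\otimes E$, regard $M$ and $N$ as submodules of $I^0_C$ and $\bar I^0_C$,
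and write $d\colon I^0_C\to I^1_C$ and $\bar d\colon\bar I^0_C\to\bar I^1_C$ for
the maps in the two presentations. Recall that $\eta\colon M\to\Hom(E,N)$ is
given by $\eta(m)(e)=m\otimes e$.

\begin{lem}\label{pushout}
The module $\tilde I_C$ is injective, and there is an exact sequence in $\md C$
\[0\longrightarrow M\xrightarrow{\ m\,\mapsto\,(m,\,\eta(m))\ }
I^0_C\oplus\Hom(E,N)\xrightarrow{\ (u,\,-v)\ }\tilde I_C\longrightarrow0 .\]
\end{lem}

\begin{proof}
Let $I=(I^0_C\to I^1_C\to I^2_C)$ be the minimal injective resolution of $M$.
By \eqref{tensor} and the left exactness of $\nu^{-1}$, the complex
\[P=(\nu^{-1}\Omega^{-1}M\to\nu^{-1}I^1_C\to\nu^{-1}I^2_C)\]
is a resolution of $N$. Its first term is projective because $\pd N\le2$, so
$\tilde I_C=\nu P^0$ is injective. The projection $I^0_C\to\Omega^{-1}M$ gives a
chain map $p\colon\nu^{-1}I\to P$ which is the identity in degrees $1$ and $2$,
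and hence on $H^2=N$. Define $u$ and $t$ by writing $\nu p\colon I\to\nu P$ as
\[\xymatrix@R=18pt{
I^0_C\ar[r]^d\ar[d]_u&I^1_C\ar[r]\ar@{=}[d]&I^2_C\ar@{=}[d]\\
\tilde I_C\ar[r]^t&I^1_C\ar[r]&I^2_C,}\]
and let $v\colon\Hom(E,N)\to\ker t\subset\tilde I_C$ be the inverse of the
isomorphism $\theta$ of Lemma \ref{hom}.

Given $m\in M$, choose $\xi\colon J\to I$ with $\xi(1)=m$. The chain map
$\nu p\circ\xi$ sends $1$ to $u(m)$, so by \eqref{tensor}
\[\theta(u(m))=H^2(p\circ\nu^{-1}\xi)=H^2(\nu^{-1}\xi)=\eta(m).\]
Thus $u(m)=v(\eta(m))$. Conversely, if $u(a)=v(g)$, then $d(a)=tv(g)=0$. Hence
$a\in M$, and $g=\eta(a)$ because $v$ is injective. Finally, the top row is
exact at $I^1_C$, so $\im t=\im tu$, and this gives
$\tilde I_C=\im u+\ker t=\im u+\im v$.
\end{proof}

By Lemma \ref{hom}, the injective envelope of $\tau\Omega M$ is a monomorphism
$w\colon\Hom(E,M)\to\hat I_C$. As $\tilde I_C$ and $\hat I_C$ are injective, $v$
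and $w$ extend to $C$-linear maps
\[v\colon\Hom(E,\bar I^0_C)\to\tilde I_C\qquad\text{and}\qquad
w\colon\Hom(E,I^0_C)\to\hat I_C .\]
We can now prove Theorem \ref{main}, with explicit morphisms.

\begin{thm}\label{explicit}
In the coordinates \eqref{action}, the formulas
\begin{align}
\iota(m,n)&=\big((m,0),\ (n,\eta(m))\big),\label{iota}\\
\partial\big((a,f),(b,g)\big)&=\big((u(a)-v(g),\,u\circ f),\
(\bar d(b),\,\bar d\circ g),\ (w(f),\,0)\big)\label{partial}
\end{align}
define an exact sequence of $B$-modules
\[0\longrightarrow M\otimes B\xrightarrow{\ \iota\ }I^0_B\oplus\bar I^0_B
\xrightarrow{\ \partial\ }\tilde I_B\oplus\bar I^1_B\oplus\hat I_B .\]
\end{thm}

\begin{proof}
Both maps are $C$-linear. They are $B$-linear because, for $e\in E$ and
$z=((a,f),(b,g))$,
\begin{gather*}
\iota((m,n)e)=\big((0,0),(m\otimes e,0)\big)=\iota(m,n)\,e,\\
\partial(ze)=\big((uf(e),0),(\bar dg(e),0),(0,0)\big)=\partial(z)\,e .
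\end{gather*}
Clearly $\iota$ is injective, and $\partial\iota=0$ by Lemma \ref{pushout} and
because $\bar d$ vanishes on $N$.

Suppose that $\partial(z)=0$. The component in $\bar I^1_B$ shows that $b\in N$
and $g\in\Hom(E,N)$. Since $u(a)=v(g)$, Lemma \ref{pushout} now gives $a\in M$
and $g=\eta(a)$. The same lemma shows that $\ker u\subset M$, so $u\circ f=0$
implies $f\in\Hom(E,M)$. On this submodule $w$ is injective, whence $f=0$.
Therefore $z=\iota(a,b)$.
\end{proof}

The main theorem is now proved, and we turn to the corollaries. They require the
following vanishing statements, which are known from \cite[Section 4]{SS1} and
\cite[Section 2.4]{SS2}. We derive them from the constructions above.

\begin{lem}\label{vanish}
Let $X$ be a $C$-module.
\begin{enumerate}
\item[\textup{(a)}] $X\otimes E=0$ if and only if $\id X\le1$.
\item[\textup{(b)}] If $X$ is projective or $X=N$, then $\Ext^1(E,X)=0$.
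\item[\textup{(c)}] If $C$ is tilted, then $E\otimes E=0$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $I$ be an injective resolution of $X$. By \eqref{tensor}, $X\otimes E=0$
if and only if the map of projectives $\nu^{-1}I^1\to\nu^{-1}I^2$ is a split
epimorphism. This means that $I^1\to I^2$ splits, that is, $\id X\le1$.

(b) In both cases $X$ has a projective resolution $P$ with $H^1(\nu P)=0$,
namely $(0\to0\to X)$ in the first case and the one in the proof of
Lemma \ref{pushout} in the second. Let $X[-1]$ be the module $X$ placed in
degree $1$. The comparison theorem gives
\[0=H^1(\nu P)\cong\big[J,\nu P[1]\big]\cong\big[\nu^{-1}J,P[1]\big]
\cong\big[\nu^{-1}J,X[-1]\big].\]
Let $L$ be the image of $\nu^{-1}J^1\to\nu^{-1}J^2$. Every map $L\to X$ defines
a chain map $\nu^{-1}J\to X[-1]$, and a null homotopy of the latter extends the
given map to $\nu^{-1}J^2$. Since $\nu^{-1}J^2$ is projective and
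$E=\nu^{-1}J^2/L$, we get $\Ext^1(E,X)=0$.

(c) A tilted algebra has global dimension at most two, and each of its
indecomposable modules has projective or injective dimension at most one
\cite[VIII.3.2]{ASS}. Let $Y$ be an indecomposable summand of the right module
$E$. Then $\tau\Omega Y\cong\Hom(E,Y)\ne0$, so $\pd Y=2$. Hence $\id Y\le1$, and
$Y\otimes E=0$ by (a).
\end{proof}

The next proposition contains \cite[Theorem 3.7]{SS2}.

\begin{prop}\label{coker}
If $E\otimes E=0$ and $\pd M\le1$, then $\hat I_B=0$ and there is an exact
sequence of $B$-modules
\[0\longrightarrow M\otimes B\xrightarrow{\ \iota\ }I^0_B\oplus\bar I^0_B
\xrightarrow{\ \partial\ }\tilde I_B\oplus\bar I^1_B
\longrightarrow\Ext^1(E,M),\]
where $E$ acts as zero on the last term.
\end{prop}

\begin{proof}
The module $\Omega M$ is projective, so $\tau\Omega M=0$ and $\hat I_B=0$. Apply
$\Hom(E,-)$ to the sequence of Lemma \ref{pushout}. Since
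$\Hom(E,\Hom(E,N))\cong\Hom(E\otimes E,N)=0$, we obtain an exact sequence
\[\Hom(E,I^0_C)\xrightarrow{\ u\circ-\ }\Hom(E,\tilde I_C)
\xrightarrow{\ \rho\ }\Ext^1(E,M).\]
Define the last map in the statement by $((x,h),(y,l))\mapsto\rho(h)$. It is
$B$-linear by \eqref{action}, and it vanishes on $\im\partial$ by
\eqref{partial}.

Conversely, suppose that $\rho(h)=0$, and write $h=u\circ f$. We have
$N\otimes E=0$, so $\bar d$ is surjective by Lemma \ref{vanish}(a) and
minimality, and $y=\bar d(b)$ for some $b$. By Lemma \ref{vanish}(b),
$l=\bar d\circ g$ for some $g$. By Lemma \ref{pushout}, $x+v(g)=u(a)-v(g')$ for
some $a\in I^0_C$ and $g'\in\Hom(E,N)$. Then $\partial$ maps $((a,f),(b,g+g'))$
to $((x,h),(y,l))$.
\end{proof}

\begin{proof}[Proof of Corollaries \ref{cor res} and \ref{cor gor}]
Corollary \ref{cor res} follows from Proposition \ref{coker} and parts (b) and
(c) of Lemma \ref{vanish}. For $M=C$ it gives $\id B_B\le1$. The duality $D$
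induces an isomorphism of bimodules $E\cong\Ext^2_{C^{\mathrm{op}}}(DC,C)$, so
$B^{\mathrm{op}}$ is the relation extension of $C^{\mathrm{op}}$, and the
hypothesis $E\otimes E=0$ holds for $C^{\mathrm{op}}$ as well. Hence
$\id{}_BB\le1$, and $B$ is 1-Gorenstein. Every cluster-tilted algebra is the
relation extension of a tilted algebra \cite[Theorem 1.1]{ABS}, which gives the
last assertion.
\end{proof}

\section{Examples}\label{sect ex}

Examples over tilted algebras can be found in \cite[Section 4]{SS2}. We give two
in which $C$ is not tilted. Modules are displayed by their composition factors.

\begin{exmp}
Let $C$ be given by the solid arrows of the quiver
\[\xymatrix{1\ar[r]&2\ar[r]^\alpha&3\ar[r]^\beta&
4\ar[r]\ar@{-->}@/^1.2pc/[ll]^\epsilon&5\ar[r]^\gamma&6\ar[r]^\delta&
7\ar@{-->}@/^1.2pc/[ll]^\sigma}\]
with the relations $\alpha\beta=\gamma\delta=0$. The bimodule $E$ has basis
$\epsilon,\sigma$, and $B$ is given by the whole quiver, where any two
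consecutive arrows of a 3-cycle compose to zero. The $C$-module $M=\rep{4\\5}$
has projective and injective dimension two. We find $N=2$, $\tau\Omega M=7$,
$\Omega^{-1}M=3$ and $\tilde I_C=I_C(4)$. The sequence of Lemma \ref{pushout} is
\[0\longrightarrow\rep{4\\5}\longrightarrow\rep{3\\4\\5}\oplus\rep{4}
\longrightarrow\rep{3\\4}\longrightarrow0,\]
and $N$ has the presentation $0\to N\to I_C(2)\to I_C(1)$. The theorem gives
\[0\longrightarrow M\otimes B\longrightarrow I_B(5)\oplus I_B(2)
\longrightarrow I_B(4)\oplus I_B(1)\oplus I_B(7),\]
that is,
\[0\longrightarrow\rep{4\\2\;5}\longrightarrow
\rep{3\;\phantom{7}\\4\;7\\5}\oplus\rep{1\;4\\2}\longrightarrow
\rep{3\\4}\oplus\rep{1}\oplus\rep{6\\7}.\]
This presentation is minimal, and all five summands are nonzero. For an
indecomposable module over a tilted algebra, at least one of $\bar I^0_B$ and
$\hat I_B$ vanishes.
\end{exmp}

\begin{exmp}
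Let $C$ be given by the solid arrows of the quiver
\[\xymatrix{1\ar[r]^\alpha&2\ar[r]^\beta&
3\ar[r]^\gamma\ar@{-->}@/^1.2pc/[ll]^\epsilon&4\ar[r]^\delta&
5\ar@{-->}@/^1.2pc/[ll]^\sigma}\]
with $\alpha\beta=\gamma\delta=0$. Again $E$ has basis $\epsilon,\sigma$, but
now $\sigma\otimes\epsilon\ne0$ in $E\otimes E$. For the projective module $M=5$
we have $N=3$ and $\tilde I_C=I_C(5)$, and the presentation is
\[0\longrightarrow\rep{5\\3}\longrightarrow\rep{4\\5}\oplus\rep{2\;5\\3}
\longrightarrow\rep{4\\5}\oplus\rep{1\\2}.\]
The summand $I_B(5)=\rep{4\\5}$ splits off, so the presentation need not be
minimal. The cosyzygy of the projective $B$-module $\rep{5\\3}$ is the simple
module $2$, which is not injective. Thus the hypothesis $E\otimes E=0$ cannot be
dropped from Corollaries \ref{cor res} and \ref{cor gor}.
\end{exmp}

\end{document}
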